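\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\CG}{\mathrm{CG}}
\newcommand{\GRR}{\mathrm{GRR}}
\newcommand{\Cy}{\mathrm{C}}
\newcommand{\Dih}{\mathrm{D}}
\newcommand{\Quat}{\mathrm{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Cen}{\mathbf{C}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\cP}{\mathcal{P}}

\numberwithin{equation}{section}

\title{Sharp asymptotic enumeration of graphical regular representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

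\begin{document}

\begin{abstract}
Let $R$ be a group of order $r$ that is neither abelian of exponent greater than $2$ nor generalized dicyclic. We prove that the proportion of Cayley graphs on $R$ that are not graphical regular representations is at most $(6+o(1))2^{-r/32}$, and that equality holds for $R=\Quat_8\times\Quat_8\times\Cy_2^k$. This replaces the bound $2^{-r^{0.499-o(1)}}$ of Xia and Zheng by the optimal one. We also find the exponential rate for each individual group, and obtain optimal bounds for Cayley digraphs and for non-normal Cayley graphs.
\end{abstract}

\maketitle

\section{Introduction}

All groups are finite, and logarithms are to base $2$. Given a group $R$ and $S\subseteq R$, the \emph{Cayley digraph} $\Cay(R,S)$ has the elements of $R$ as vertices and an arc from $u$ to $v$ whenever $vu^{-1}\in S$. Loops are permitted, and we speak of a \emph{Cayley graph} when $S=S^{-1}$. Right multiplication embeds $R$ in $\Aut(\Cay(R,S))$, and we identify $R$ with its image. If there are no further automorphisms, then $\Cay(R,S)$ is a \emph{digraphical regular representation} (DRR) of $R$ or, in the undirected case, a \emph{graphical regular representation} (GRR).

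Two infinite families of groups have no GRRs. One consists of the abelian groups of exponent greater than $2$. The other consists of the \emph{generalized dicyclic} groups, that is, the non-abelian groups generated by an abelian subgroup of index $2$ and an element of order $4$ inverting it. We call the groups in these families \emph{exceptional}. Godsil~\cite{Godsil} completed the proof that every other group of order greater than $32$ has a GRR. Babai, Godsil, Imrich and Lov\'asz conjectured that almost all Cayley graphs on a non-exceptional group are GRRs (see~\cite{BG}). Morris and Spiga~\cite{MS} proved the analogue for digraphs, with a proportion $2^{-r^{0.499-o(1)}}$ of failures for groups of order $r$. Building on this and on~\cite{MMS,SpigaEq,SpigaSub}, Xia and Zheng~\cite{XZ} settled the conjecture.

\begin{theorem}[Xia--Zheng]\label{thm:XZ}
If $R$ is a non-exceptional group of sufficiently large order $r$, then the proportion of inverse-closed $S\subseteq R$ for which $\Cay(R,S)$ is not a GRR is at most $2^{-\frac{r^{0.499}}{8\log^3r}+\log^2r+3}$.
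\end{theorem}

We determine the true size of this proportion in the worst case, including the leading constant. The exceptional groups can be treated at the same time. Let $R^*$ be the intersection of the automorphism groups of all Cayley graphs on $R$, and let $E(R)$ be the proportion of inverse-closed $S\subseteq R$ with $\Aut(\Cay(R,S))\ne R^*$. For non-exceptional $R$ we have $R^*=R$ (Lemma~\ref{lem:star}), so that $E(R)$ is the proportion in Theorem~\ref{thm:XZ}. Throughout the paper,
\[
r=|R|\quad\text{and}\quad\lambda=(r\log r)^{3/4}.
\]
All implied constants are absolute, and $k$ denotes a nonnegative integer.

\begin{theorem}\label{thm:main}
For every group $R$ there is an integer $m(R)$, described in Definition~$\ref{def:extremal}$, such that
\[
\big|E(R)-m(R)\,2^{-r/32}\big|\le2^{-r/24+O(\lambda)}.
\]
We have $m(R)=6$ if $R\cong\Quat_8\times\Quat_8\times\Cy_2^k$, and $0\le m(R)\le4$ otherwise. In particular, on a non-exceptional group the proportion of Cayley graphs that are not GRRs is at most
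\[
(6+o(1))\,2^{-r/32},
\]
with equality for the non-exceptional groups $\Quat_8\times\Quat_8\times\Cy_2^k$.
\end{theorem}

The exponent $1/32$ is attained for every large order divisible by $32$, and the second exponent $1/24$ cannot be increased either (Example~\ref{ex:sharp}).

The next theorem gives the exponential rate for each group separately. For $r\ge4$, let $2^{-\mu(R)}$ be the largest probability with which a fixed permutation in $\Sym(R)\setminus R^*$ is an automorphism of a uniformly random Cayley graph on $R$.

\begin{theorem}\label{thm:rate}
For every group $R$ of order $r\ge4$, we have $\mu(R)\ge r/32$ and
\[
2^{-\mu(R)}\le E(R)\le2^{-\mu(R)+O(\lambda)}.
\]
\end{theorem}

The same method gives the sharp form of the theorem of Morris and Spiga.

\begin{theorem}\label{thm:digraph}
Let $t(R)$ be the number of pairs $(F,z)$ where $F$ is a subgroup of index $2$ in $R$ and $z\in F$ is a central involution of $R$. The proportion of subsets $S\subseteq R$ for which $\Cay(R,S)$ is not a DRR differs from $t(R)\,2^{-r/4}$ by at most $2^{-r/3+O(\lambda)}$. In particular, it is at most $(\frac12+o(1))r^2\,2^{-r/4}$, with equality for elementary abelian $2$-groups.
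\end{theorem}

Both corollaries in~\cite{XZ} improve accordingly. Write $\CG(R)$ and $\GRR(R)$ for the sets of isomorphism classes of Cayley graphs on $R$ and of GRRs of $R$.

\begin{corollary}\label{cor:unlab}
If $R$ is non-exceptional, then $|\GRR(R)|/|\CG(R)|\ge1-(12+o(1))2^{-r/32}$.
\end{corollary}

A Cayley graph on $R$ is \emph{normal} if $R$ is a normal subgroup of its automorphism group. Xu~\cite{Xu} conjectured that almost all Cayley graphs on $R$ are normal unless $R\cong\Quat_8\times\Cy_2^k$, and this was proved in~\cite{XZ} with the bound of Theorem~\ref{thm:XZ}. Below, $\Cy_4\rtimes\Quat_8$ is the semidirect product with nontrivial action.

\begin{corollary}\label{cor:normal}
Suppose that $R\ncong\Quat_8\times\Cy_2^k$. The proportion of inverse-closed $S\subseteq R$ for which $\Cay(R,S)$ is not normal is $\Theta(2^{-r/32})$ if $R\cong(\Cy_4\rtimes\Quat_8)\times\Cy_2^k$, and is at most $2^{-r/24+O(\lambda)}$ otherwise.
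\end{corollary}

As in~\cite{BG,MS,XZ}, we take a union bound over permutation groups containing $R$. There are two new ingredients.

The first, in Section~\ref{sec:sample}, replaces the O'Nan--Scott analysis of~\cite{MS,XZ}. Unless two vertices have nearly the same neighbourhood, an automorphism can be recovered from its values on a few vertices and a small sample of the connection set. Hence only $2^{O(\lambda)}$ permutations need to be considered. The use of a random set of vertices to tell all vertices apart goes back to Babai~\cite{Babai}; here we sample the connection set as well. The closest recent work is the proof of the McKay--Praeger conjecture by Su and Xia~\cite{SX}. They bound a different quantity, the proportion of non-Cayley graphs among vertex-transitive graphs, by $2^{-n/24+o(n)}$ for order $n$ (and by $2^{-n/4+o(n)}$ for digraphs). To do so they count orbital partitions of minimally transitive groups, using the classification of finite simple groups. Our arguments do not use the classification.

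The second ingredient concerns a single group $G>R$. Spiga~\cite{SpigaSub} proved that, for non-exceptional $R$, a proportion at most $2^{-r/96}$ of the Cayley graphs on $R$ admit $G$. Combined with any subexponential count of the groups $G$, this gives only $2^{-r/96+o(r)}$. In Sections~\ref{sec:reduction} and~\ref{sec:m} we find the optimal exponent, show that it is isolated, and count the cases attaining it. This relies on Spiga's theorem on suborbits of size at most two, and it extends calculations for group automorphisms in~\cite[Section~2]{SpigaEq}, where the value $r/32$ already appears in special cases. The main results are deduced in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

Let $\iota$ be the inversion map on $R$. For an inverse-closed $X\subseteq R$, let $\cc(X)$ be the number of sets $\{x,x^{-1}\}$ with $x\in X$. Thus $R$ has $2^{\cc(R)}$ inverse-closed subsets. An element $x$ \emph{inverts} $a$ if $a^x=x^{-1}ax=a^{-1}$.

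\begin{lemma}\label{lem:partition}
Let $\cP$ be a partition of $R$ into inverse-closed sets, and let $Y$ be the union of the parts not of the form $\{x,x^{-1}\}$. Then $\cc(R)-|\cP|\ge|Y|/4$.
\end{lemma}

\begin{proof}
We have $\cc(R)-|\cP|=\sum_{O\in\cP}(\cc(O)-1)$. A part $O\subseteq Y$ has $\cc(O)\ge2$, and so $\cc(O)-1\ge\cc(O)/2\ge|O|/4$.
\end{proof}

Note that if $|H:\Z(H)|=4$, then $H/\Z(H)$ is a four-group and $|H'|=2$. Moreover, the abelian subgroups of index $2$ in $H$ are the three that contain $\Z(H)$. The following is a special case of the work of Liebeck and MacHale~\cite{LM}. We prove it in the form needed.

\begin{lemma}\label{lem:invert}
Let $\alpha$ be an automorphism of a group $H$ that inverts more than $2|H|/3$ elements. Then one of the following holds.
\begin{enumerate}[\rm(a)]
\item $H$ is abelian and $\alpha$ inverts every element.
\item $|H:\Z(H)|=4$, and the elements not inverted by $\alpha$ form a nontrivial coset of $\Z(H)$. On this coset $h^\alpha=h^{-1}w$, where $H'=\langle w\rangle$.
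\end{enumerate}
\end{lemma}

\begin{proof}
The set $I$ of inverted elements generates $H$. If $H$ is abelian, then $I$ is a subgroup and (a) holds. Otherwise choose non-commuting $x,y\in I$. If $u,v,uv\in I$, then $u$ and $v$ commute. So $\Cen_H(x)\supseteq I\cap x^{-1}I$ has more than $|H|/3$ elements and therefore has index $2$. The same applies to $y$. Hence $D=\Cen_H(x)\cap\Cen_H(y)$ has index $4$, with cosets $D,Dx,Dy,Dxy$.

For $d\in D$, either all or none of $d,dx,dy$ lie in $I$, and in the former case $dxy\notin I$. With $J=I\cap D$ we obtain $|I|\le|D|+2|J|$, so $|J|>5|D|/6$. Each $d\in J$ centralizes $J\cap d^{-1}J$, which is more than half of $D$. Thus $D$ is abelian and $J=D$. It follows that $D=\Z(H)$, and $(dxy)^\alpha=d^{-1}x^{-1}y^{-1}=(dxy)^{-1}w$ for $d\in D$.
\end{proof}

\begin{lemma}\label{lem:roots}
A non-identity element of $R$ has at most $3r/4$ square roots.
\end{lemma}

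\begin{proof}
Let $y^2=x\ne1$. Then $(yb)^2=x$ if and only if $y$ inverts $b$. As $y$ does not invert itself, Lemma~\ref{lem:invert} applied to conjugation by $y$ gives the bound.
\end{proof}

An \emph{overgroup} is a group $G$ with $R\le G\le\Sym(R)$, and $G_1$ denotes its stabilizer of $1\in R$. For $g\in G$ and $u,v\in R$,
\begin{equation}\label{eq:cocycle}
v^g(u^g)^{-1}=(vu^{-1})^h,\quad\text{where }h=u\,g\,(u^g)^{-1}\in G_1.
\end{equation}
Hence $G\le\Aut(\Cay(R,S))$ if and only if $S$ is $G_1$-invariant. Taking $v=1$ and $g\in G_1$ shows also that the inverse of a $G_1$-orbit is a $G_1$-orbit. Let $\cP(G)$ be the partition of $R$ into $\langle G_1,\iota\rangle$-orbits, and define the \emph{defect} of $G$ by
\[
\delta(G)=\cc(R)-|\cP(G)|.
\]
A uniformly random Cayley graph on $R$ admits $G$ with probability $2^{-\delta(G)}$. Thus $\delta(G)=0$ if and only if $G\le R^*$, and $\mu(R)$ is the least positive defect of an overgroup. If $|G_1|=2$, then $R\trianglelefteq G$, and so $G_1$ is generated by an automorphism of $R$.

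For a subgroup $F$ of index $2$ and a central involution $z$ of $R$ lying in $F$, let $\varphi_{F,z}$ be the automorphism of $R$ that fixes $F$ pointwise and multiplies each other element by $z$.

\begin{lemma}\label{lem:fixed}
Let $G>R$ be an overgroup, and let $F$ be the set of fixed points of $G_1$.
\begin{enumerate}[\rm(a)]
\item $F$ is a proper subgroup of $R$, and $(ay)^g=a\,y^g$ for all $a\in F$, $y\in R$ and $g\in G_1$.
\item If $|R:F|=2$, then $G_1$ is semiregular on $R\setminus F$. If also $|G_1|=2$, then $G_1=\langle\varphi_{F,z}\rangle$ for some central involution $z\in F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from~\eqref{eq:cocycle} with $u=y$ and $v=ay$. Let $|R:F|=2$. By (a), an element of $G_1$ that fixes some $y\notin F$ fixes $Fy$ pointwise and is trivial. If $G_1=\langle\varphi\rangle$ has order $2$, then by (a) there is $1\ne z\in F$ with $y^\varphi=yz$ for all $y\notin F$. From $\varphi^2=1$ we get $z^2=1$. From $y^2=(y^2)^\varphi=yzyz$ we see that $z$ centralizes $R\setminus F$, and hence $R$.
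\end{proof}

We close the section with two quoted results. The first combines~\cite[Theorem~1.1]{SpigaSub} with~\cite[Theorem~1]{BL}, as explained in~\cite[Section~1]{SpigaSub}.

\begin{lemma}[Spiga; Bergman--Lenstra]\label{lem:SBL}
Let $G$ be a finite transitive permutation group with point stabilizer $G_1$. If more than $5/6$ of the points lie in $G_1$-orbits of size at most $2$, then either $|G_1|\le2$, or $G$ has a normal subgroup $N\ge G_1$ with $|N:G_1|=2$.
\end{lemma}

\begin{lemma}\label{lem:star}
If $R$ is non-exceptional, then $R^*=R$. If $R$ is exceptional, sufficiently large, and not of the form $\Quat_8\times\Cy_2^k$, then $|R^*:R|\le2$.
\end{lemma}

\begin{proof}
In the first case every overgroup $G>R$ has positive defect, by Spiga's bound $\delta(G)\ge r/96$ in~\cite{SpigaSub}. In the second case almost all Cayley graphs on $R$ have exactly $2r$ automorphisms~\cite{DSV,MSV}.
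\end{proof}

The second assertion is needed only for Corollary~\ref{cor:normal}.

\section{Recovering an automorphism from a sample}\label{sec:sample}

In this section $r$ is sufficiently large. Call a subset $S\subseteq R$, not necessarily inverse-closed, \emph{separated} if
\[
|S\mathbin{\triangle}Sx|\ge\lambda/\log r\quad\text{for all }x\in R\setminus\{1\}.
\]
Equivalently, the out-neighbourhoods $Su$ and $Sv$ of any two distinct vertices differ in at least $\lambda/\log r$ elements.

\begin{proposition}\label{prop:sample}
Let $\mathcal G$ be the union of the groups $\Aut(\Cay(R,S))$ over all separated $S\subseteq R$. Then $|\mathcal G|\le2^{20\lambda+1}$.
\end{proposition}

\begin{proof}
For each $g\in\mathcal G$, fix a separated set $S_g$ with $g\in\Aut(\Cay(R,S_g))$. Given subsets $T,U,V$ of $R$ and elements $v,w\in R$, call $t\in T$ a \emph{witness against} $(v,w)$ if
\[
tv^{-1}\in U,\qquad t^gw^{-1}\in V,\qquad\text{and exactly one of these two elements lies in }S_g.
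\]
Since $g$ is an automorphism, there is no witness against $(v,v^g)$. Call the triple $(T,U,V)$ \emph{good for} $g$ if there is a witness against every pair $(v,w)$ with $w\ne v^g$, and
\begin{equation}\label{eq:size}
|T|\log r+|U|+|V|\le20\lambda.
\end{equation}
In that case $v^g$ is the unique $w$ such that there is no witness against $(v,w)$. Whether $t$ is a witness can be decided from $t^g$ and $S_g\cap(U\cup V)$. Therefore, among the elements $g$ for which a fixed triple is good, the map
\[
g\longmapsto\big(g|_T,\ S_g\cap(U\cup V)\big)
\]
is injective. By~\eqref{eq:size}, a fixed triple is thus good for at most $r^{|T|}2^{|U|+|V|}\le2^{20\lambda}$ elements of $\mathcal G$.

Now choose the triple at random. Put each element of $R$ in $T$ with probability $\tau=3\lambda/(r\log r)$, in $U$ with probability $\rho=\lambda/r$, and in $V$ with probability $\rho$, making all $3r$ choices independently. The left side of~\eqref{eq:size} has mean $5\lambda$, so~\eqref{eq:size} fails with probability at most $1/4$.

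Fix $g\in\mathcal G$ and $w=u^g$ with $u\ne v$. We have $t^gw^{-1}\in S_g$ if and only if $tu^{-1}\in S_g$. So the last condition in the definition of a witness holds precisely for $t\in S_gu\mathbin{\triangle}S_gv$, a set of size at least $\lambda/\log r$. Each such $t$ is a witness with probability $\tau\rho^2$. These events are independent, because the maps $t\mapsto tv^{-1}$ and $t\mapsto t^gw^{-1}$ are injective. The probability that there is no witness against $(v,w)$ is therefore at most
\[
\exp\Big(-\frac{\tau\rho^2\lambda}{\log r}\Big)=\exp\Big(-\frac{3\lambda^4}{r^3\log^2r}\Big)=\exp(-3\log r)\le r^{-3}.
\]
Summing over the pairs $(v,w)$, we find that the triple is good for $g$ with probability at least $3/4-1/r\ge1/2$. Hence some triple is good for at least half of $\mathcal G$, and the bound follows.
\end{proof}

\begin{lemma}\label{lem:twins}
The proportion of subsets of $R$ that are not separated is at most $2^{-r/2+3\lambda}$. The proportion of inverse-closed subsets of $R$ that are not separated is at most $2^{-\max\{r/16,\,\mu(R)\}+3\lambda}$.
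\end{lemma}

\begin{proof}
Both families of subsets are $\mathbb F_2$-vector spaces under symmetric difference, and for fixed $x$ the map $S\mapsto S\mathbin{\triangle}Sx$ is linear. So no value of this map is more likely than the empty set. There are fewer than $r$ choices for $x\ne1$, and at most $(r+1)^{\lambda/\log r}$ subsets of size less than $\lambda/\log r$. The required proportion is thus at most $2^{3\lambda}\max_{x\ne1}\Pr(S=Sx)$. For a uniformly random subset, $\Pr(S=Sx)\le2^{-r/2}$.

Let $S$ be a uniformly random inverse-closed subset. Then $S=Sx$ means that $S$ is a union of orbits of $\langle\iota,x\rangle\le\Sym(R)$. If $\{y,y^{-1}\}$ is such an orbit, then $yx=y^{-1}$, that is, $y^2=x^{-1}$. Lemmas~\ref{lem:partition} and~\ref{lem:roots} give $\Pr(S=Sx)\le2^{-r/16}$.

Moreover, if $S=Sx$ then the vertices $1$ and $x$ have the same neighbourhood, so the transposition $(1\ x)$ is an automorphism. This transposition is not in $R^*$. Indeed, by Lemma~\ref{lem:roots} there is $y\notin\{1,x\}$ with $y^2\ne x$, and in $\Cay(R,\{y,y^{-1}\})$ the vertex $y$ is adjacent to $1$ but not to $x$. Hence $\Pr(S=Sx)\le2^{-\mu(R)}$ as well.
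\end{proof}

\section{Overgroups of small defect}\label{sec:reduction}

We first describe the configurations responsible for the main term of Theorem~\ref{thm:main}.

\begin{definition}\label{def:extremal}\leavevmode
\begin{enumerate}[(A)]
\item A subgroup $F$ of index $2$ in $R$ is \emph{special} if $|F:\Z(F)|=4$ and, writing $F'=\langle w\rangle$, there is a central involution $z\ne w$ of $R$ such that three quarters of the elements of $R\setminus F$ have square $z$ and the rest have square $zw$. In this case put $Y=\{y\in R\setminus F:y^2=zw\}$.
\item Suppose that $|R:\Z(R)|=4$, that $R'=\langle w\rangle$, and that the squares of the elements of $\Z(R)$ form a group $\langle z\rangle$ of order $2$ with $z\ne w$. A coset $\Z(R)a$ with $a^2=w$ is called \emph{special}. In this case put $Y=\{y\in\Z(R)a:y^2=zw\}$.
\end{enumerate}
In both cases $|Y|=r/8$, and $Y$ is a union of inverse-closed cosets of the central four-group $\langle z,w\rangle$. These cosets, together with the sets $\{x,x^{-1}\}$ for $x\notin Y$, form a partition of $R$ into $\cc(R)-r/32$ parts. A partition arising in this way is \emph{extremal}, and $m(R)$ is the number of distinct extremal partitions of $R$.
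\end{definition}

\begin{lemma}\label{lem:realize}
Every extremal partition is $\cP(G)$ for some overgroup $G$.
\end{lemma}

\begin{proof}
In case (A), let $\varphi=\varphi_{F,z}$. In case (B), let $y^\varphi=y^{-1}w^{\eta(y)}$, where $\eta$ is the indicator function of $\Z(R)a$. This map is an automorphism, because $\eta(xy)+\eta(x)+\eta(y)$ is odd exactly when $x$ and $y$ are independent modulo $\Z(R)$, that is, when $[x,y]=w$. In both cases $\varphi$ fixes or inverts each element outside $Y$, while $y^\varphi=yz$ and $y^{-1}=yzw$ for $y\in Y$. So we may take $G=R\langle\varphi\rangle$.
\end{proof}

The main result of this section is a converse, together with a gap.

\begin{proposition}\label{prop:gap}
Let $G$ be an overgroup with $0<\delta(G)<r/24$. Then $\cP(G)$ is extremal, and in particular $\delta(G)=r/32$. Moreover, $|G_1|=2$ unless $R$ is isomorphic to the generalized dicyclic group $(\Cy_4\rtimes\Quat_8)\times\Cy_2^k$.
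\end{proposition}

\begin{proof}
Let $F$ be the subgroup of fixed points of $G_1$, and let
\[
X=\big\{x\in R:x^{G_1}\subseteq\{x,x^{-1}\}\big\}.
\]
This is the union of the parts of $\cP(G)$ of the form $\{x,x^{-1}\}$. By Lemma~\ref{lem:partition},
\begin{equation}\label{eq:X}
0<|R\setminus X|<r/6.
\end{equation}
For $x\in X\setminus F$ we have $x\ne x^{-1}$, and Lemma~\ref{lem:fixed}(a) shows that for every $b\in F$,
\begin{equation}\label{eq:key}
(bx)^{G_1}=\{bx,bx^{-1}\},\quad\text{and hence}\quad bx\in X\iff x\text{ inverts }b.
\end{equation}

By~\eqref{eq:X}, Lemma~\ref{lem:SBL} applies. Suppose that it gives a normal subgroup $N$ with $|N:G_1|=2$, and write $1^N=\{1,z\}$. The $N$-orbits are then the sets $\{y,zy\}$. Hence $z$ is an involution in $F$, and $y^{G_1}=\{y,zy\}$ for $y\notin F$. The inverse of this orbit is $\{y^{-1},zy^{-1}\}$, so $z$ centralizes $R\setminus F$ and therefore $R$. Consequently one of the following holds:
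\begin{enumerate}[(i)]
\item $G_1=\langle\varphi\rangle$ for an automorphism $\varphi$ of $R$ of order $2$;
\item $|G_1|>2$, and there is a central involution $z\in F$ such that $y^{G_1}=\{y,zy\}$ for all $y\notin F$. In particular $X=F\cup\{y\in R:y^2=z\}$.
\end{enumerate}

\smallskip
\emph{Step 1: some $a\in F$ has $a^2\ne1$.}

Suppose not, so that $F$ is elementary abelian. In case (i), $X$ is then the set of elements inverted by $\varphi$, and~\eqref{eq:X} contradicts Lemma~\ref{lem:invert}. So (ii) holds. By~\eqref{eq:key}, each $b\in F$ centralizes $X\cap bX$, which has more than $2r/3$ elements. Hence $F\le\Z(R)$, and $X$ is a union of cosets of $F$. More than $5/6$ of the elements of $R/F$ have square $1$, so $R/F$ is an elementary abelian $2$-group by Lemma~\ref{lem:invert}. By~\eqref{eq:X} and Lemma~\ref{lem:roots},
\[
r/12<|X|-3r/4\le|F|\le|R\setminus X|<r/6.
\]
Thus $|R:F|=8$, and $R\setminus X$ is a single coset $Fy$.

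Choose $u,v$ so that the images of $u,v,y$ generate $R/F$. For $s\in\{u,v,uv\}$, both $s$ and $sy$ have square $z$, and therefore $[s,y]=y^2$. It follows that $y^2=[uv,y]=[u,y][v,y]=y^4=1$. So $R\setminus X$ consists of $r/8$ involutions, which $\cP(G)$ joins in pairs. This gives $\delta(G)=r/16$, a contradiction.

We fix $a\in F$ with $a^2\ne1$ for the rest of the proof.

\smallskip
\emph{Step 2: the case $|R:F|=2$.}

By~\eqref{eq:X} there is $x\in X\setminus F$, and its $G_1$-orbit has size $2$. Lemma~\ref{lem:fixed}(b) then gives $G_1=\langle\varphi_{F,z}\rangle$ for some $z$. So an element of $R\setminus F$ lies in $X$ exactly when its square is $z$. By~\eqref{eq:X} and~\eqref{eq:key}, the element $x$ inverts more than two thirds, but not all, of the elements of $F$. Thus conjugation by $x$ on $F$ satisfies Lemma~\ref{lem:invert}(b). Let $F'=\langle w\rangle$. Since $(xb)^2=z\,b^xb$ for $b\in F$, three quarters of the elements of $R\setminus F$ have square $z$ and the rest have square $zw$.

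If $w=z$, then $R\setminus X$ consists of $r/8$ involutions joined in pairs, and $\delta(G)=r/16$. Hence $w\ne z$. So $F$ is special, and $\cP(G)$ is the corresponding extremal partition.

\smallskip
\emph{Step 3: the case $|R:F|\ge3$.}

Let $C=\Cen_R(a)$, and let $W$ be the set of elements that invert $a$. By~\eqref{eq:key} we have $X\cap a^{-1}X\subseteq F\cup W$, so $|F\cup W|>2r/3$ and $|W|>r/3$. As $W$ is a coset of $C$ different from $C$, it follows that $|R:C|=2$, that $W=R\setminus C$, and that $|F\cap C|>r/6$. If $F\nleq C$, then $|F\cap C|=|F|/2\le r/6$. Hence $F\le C$, and $|R:F|$ is even and less than $6$. We conclude that $|R:F|=4$. By~\eqref{eq:X}, every coset of $F$ meets $X$.

By~\eqref{eq:key}, left multiplication by $a$ maps $X\cap(C\setminus F)$ into $(C\setminus F)\setminus X$. So $|(C\setminus F)\setminus X|\ge r/8$, and therefore $|W\setminus X|<r/24=|F|/6$. Each $x\in W\cap X$ thus inverts more than $5/6$ of the elements of $F$, and in particular normalizes $F$. By Lemma~\ref{lem:invert}, the group $F$ is abelian and $x$ inverts all of it. Hence $W\subseteq X$, and every element of $W$ inverts $F$. Each element of $C$ is a product of two elements of $W$ and so centralizes $F$. As $|C:F|=2$, the group $C$ is abelian.

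Let $\Omega=\{b\in F:b^2=1\}$, and fix $c\in X\cap(C\setminus F)$. By~\eqref{eq:key}, we have $R\setminus X=(F\setminus\Omega)c$. Then~\eqref{eq:X} gives $|F\setminus\Omega|<2|F|/3$, so $|F:\Omega|=2$. In particular $w=a^2$ is an involution. Also $c^{-2}c=c^{-1}\in X$ forces $c^{-2}\in\Omega$, so $z=c^2$ is an involution. (In case (ii) this agrees with the earlier $z$.) Now $R\setminus X=\Omega ac$ has size $r/8$, and each of its elements $y$ satisfies
\[
y^2=zw\quad\text{and}\quad y^{G_1}=\{y,yz\}.
\]
As in Step~2, the equality $w=z$ would give $\delta(G)=r/16$. So $w\ne z$, and the parts of $\cP(G)$ in $\Omega ac$ are the cosets of $\langle z,w\rangle$. It remains to identify $\Omega ac$ with one of the sets $Y$ in Definition~\ref{def:extremal}. Fix $x\in W$.

In case (i), the automorphism $\varphi$ inverts $c$, $x$ and $cx$, so $c$ commutes with $x$. Since $x$ centralizes $\Omega$ and $a^x=aw$, we get $\Z(R)=\Omega\langle c\rangle$, of index $4$, and $R'=\langle w\rangle$. The squares in $\Z(R)$ are $1$ and $z$. Thus $\Z(R)a$ is a special coset, with $Y=\Omega ac$.

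In case (ii), every element of $W=xC$ has square $z$, so $x$ inverts all of $C$. As $C=\langle a\rangle\times\langle c\rangle\times\Cy_2^k$ for some $k$, we obtain
\[
R=\big(\langle a\rangle\rtimes\langle c,x\rangle\big)\times\Cy_2^k\cong(\Cy_4\rtimes\Quat_8)\times\Cy_2^k.
\]
The subgroup $F\langle x\rangle$ has index $2$, centre $\Omega$ and derived subgroup $\langle w\rangle$. Its complement in $R$ is $Fc\cup Fcx$, where all elements have square $z$ except those in $\Omega ac$. Thus $F\langle x\rangle$ is a special subgroup, with $Y=\Omega ac$.
\end{proof}

\section{Estimate of $m(R)$}\label{sec:m}

A special subgroup or special coset determines its $z$, $w$ and $Y$, and hence gives exactly one extremal partition. Let $F$ be a special subgroup, and take $x\notin F$ with $x^2=z$. For $b\in F$ we have $(xb)^2=z$ if and only if $x$ inverts $b$, so conjugation by $x$ on $F$ satisfies Lemma~\ref{lem:invert}(b). We record the consequences:
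\begin{equation}\label{eq:special}
\text{every element of $R\setminus F$ has order $4$ and inverts $\Z(F)$, and $Y$ is a coset of $\Z(F)$.}
\end{equation}

\begin{lemma}\label{lem:centre4}
If $|R:\Z(R)|=4$, then $R$ has at most one special subgroup.
\end{lemma}

\begin{proof}
A special subgroup $F$ is non-abelian, so $F'=R'=\langle w\rangle$ and there is $c\in\Z(R)\setminus F$. For $b\in F$, both $c^2$ and $(cb)^2=c^2b^2$ lie in $\{z,zw\}$, whence $b^2\in R'$. The squares of the elements outside $F$ are not in $R'$. Thus $F=\{y\in R:y^2\in R'\}$.
\end{proof}

\begin{lemma}\label{lem:abelianint}
If any two distinct special subgroups of $R$ have abelian intersection, then there are at most four special subgroups.
\end{lemma}

\begin{proof}
Fix a special subgroup $F_1$. Every other special subgroup meets $F_1$ in one of the three abelian subgroups of index $2$ in $F_1$. It suffices to show that each of these, say $H$, lies in at most one other special subgroup.

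Suppose that $F_1,F_2,F_3$ are distinct special subgroups containing $H$. Then $R/H$ is a four-group, and $\Z(F_i)$ has index $2$ in $H$ for each $i$. By~\eqref{eq:special}, the set $Y$ belonging to $F_i$ is half of one of the two cosets of $H$ outside $F_i$. So squaring is constant on exactly one of these two cosets. This would hold for all three pairs of nontrivial cosets of $H$, which is impossible.
\end{proof}

\begin{lemma}\label{lem:nonabelianint}
If two distinct special subgroups of $R$ have non-abelian intersection, then $R$ is isomorphic to $\Dih_8\times\Quat_8\times\Cy_2^k$ or $\Quat_8\times\Quat_8\times\Cy_2^k$.
\end{lemma}

\begin{proof}
Let $F_1,F_2$ be these subgroups and let $H=F_1\cap F_2$. Then $H'=F_1'=F_2'=\langle w\rangle$, and there are elements $a_i\in\Z(F_i)\setminus H$ for $i=1,2$. By~\eqref{eq:special}, the elements $a_1$ and $a_2$ have order $4$ and invert each other. Hence $K=\langle a_1,a_2\rangle\cong\Quat_8$. Moreover, $K$ centralizes $H$, we have $R=HK$, and $H\cap K=\langle a_1^2\rangle$.

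Let $z$ be the involution belonging to $F_2$. For $h\in H$, both $a_1^2$ and $(a_1h)^2=a_1^2h^2$ lie in $\{z,zw\}$. So $h^2\in\langle w\rangle$, while $a_1^2\notin\langle w\rangle$. As $H/\langle w\rangle$ is elementary abelian, $H$ has a subgroup $H_0$ of index $2$ that contains $w$ but not $a_1^2$. Then $R=H_0\times K$.

Since $F_2=H\Z(F_2)$, we have $\Z(H)=H\cap\Z(F_2)$, of index $4$ in $H$. This group is both centralized and inverted by $a_1$, so it is elementary abelian. Thus $H_0$ has an elementary abelian centre of index $4$, and all its squares lie in $\langle w\rangle$. Two non-commuting elements of $H_0$ generate $\Dih_8$ or $\Quat_8$, and a complement to $\langle w\rangle$ in $\Z(H_0)$ is a direct complement to this subgroup.
\end{proof}

\begin{proposition}\label{prop:m}
If $R\cong\Quat_8\times\Quat_8\times\Cy_2^k$, then $m(R)=6$. Otherwise $m(R)\le4$.
\end{proposition}

\begin{proof}
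If $|R:\Z(R)|=4$, then there are at most three special cosets, and $m(R)\le4$ by Lemma~\ref{lem:centre4}. Otherwise there are no special cosets, and Lemmas~\ref{lem:abelianint} and~\ref{lem:nonabelianint} leave two families to examine. By~\eqref{eq:special}, a special subgroup contains all involutions. In $\Dih_8\times\Quat_8\times\Cy_2^k$ these generate a subgroup of index $4$, so $m(R)\le3$.

Let $R=\Quat_8\times\Quat_8\times\Cy_2^k$. A special subgroup $F$ contains $\Cy_2^k$, so it is the kernel of $(u,v,e)\mapsto\chi(u)\psi(v)$ for some homomorphisms $\chi,\psi\colon\Quat_8\to\{\pm1\}$. If both are nontrivial, then $F'$ contains the centres of both factors $\Quat_8$, contrary to $|F'|=2$. This leaves six candidates, of which $F=\langle i\rangle\times\Quat_8\times\Cy_2^k$ is typical. This subgroup is special, with
\[
w=(1,-1,1),\qquad z=(-1,-1,1),\qquad Y=(\Quat_8\setminus\langle i\rangle)\times\{\pm1\}\times\Cy_2^k.
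\]
The six sets $Y$ obtained in this way are distinct, so $m(R)=6$.
\end{proof}

\begin{example}\label{ex:sharp}
Let $K$ be generalized dicyclic, with abelian subgroup $A$ of index $2$ as in the definition. Then $\Dih_8\times K$ has non-central involutions, so it is non-exceptional, and $\Dih_8\times A$ is a special subgroup. Hence every multiple $r\ge64$ of $32$ is the order of a non-exceptional group with $m(R)\ge1$. If $32\nmid r$, then clearly $m(R)=0$.

Next let $R=\Sym(3)\times\Cy_4\times\Cy_2^k$. Here $|R:\Z(R)|=6$ and the only nilpotent subgroup of index $2$ is abelian, so $m(R)=0$. Let $\varphi$ invert $\Cy_4$ and fix the other factors. It fixes or inverts every element except the $r/6$ elements of order $12$, and these fall into $\langle\varphi,\iota\rangle$-orbits of size $4$. Thus $\delta(R\langle\varphi\rangle)=r/24$ and $E(R)\ge2^{-r/24}$. So the exponent $1/24$ in Theorem~\ref{thm:main} is optimal.
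\end{example}

\section{Proof of main results}\label{sec:proofs}

By adjusting the implied constants, we may assume that $r$ is large. Write $A(S)=\Aut(\Cay(R,S))$, and let $\mathcal G$ be as in Proposition~\ref{prop:sample}. Except in the proof of Theorem~\ref{thm:digraph}, $S$ is a uniformly random inverse-closed subset of $R$.

\begin{proof}[Proof of Theorem~$\ref{thm:main}$]
Let $\cP_1,\dots,\cP_m$ be the extremal partitions, where $m=m(R)\le6$. By Lemma~\ref{lem:realize}, there are overgroups $G^{(i)}$ with $\cP_i=\cP(G^{(i)})$. Let $\mathcal S_i$ be the event that $S$ is a union of parts of $\cP_i$, or equivalently that $G^{(i)}\le A(S)$. Then $\Pr(\mathcal S_i)=2^{-r/32}$.

For $i\ne j$, the partition $\cP(\langle G^{(i)},G^{(j)}\rangle)$ coarsens two distinct partitions of the same size. So the defect of this overgroup exceeds $r/32$, and by Proposition~\ref{prop:gap} it is at least $r/24$. Hence
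\begin{equation}\label{eq:pairs}
\Pr(\mathcal S_i\cap\mathcal S_j)\le2^{-r/24}.
\end{equation}

Let $\mathcal E$ be the event that $\delta(A(S))\ge r/24$. Suppose that $\mathcal E$ occurs and that $S$ is separated, so that $A(S)\subseteq\mathcal G$. One possibility is that some $g\in A(S)$ has $\delta(\langle R,g\rangle)\ge r/24$. Otherwise, by Proposition~\ref{prop:gap}, each of the partitions $\cP(\langle R,g\rangle)$ with $g\in A(S)$ is $\cP(R)$ or is extremal. Their finest common coarsening is $\cP(A(S))$, so at least two distinct extremal partitions occur among them, and $\mathcal S_i\cap\mathcal S_j$ holds for some $i\ne j$. Now Lemma~\ref{lem:twins}, Proposition~\ref{prop:sample} and~\eqref{eq:pairs} yield
\begin{equation}\label{eq:E}
\Pr(\mathcal E)\le2^{-r/16+3\lambda}+2^{20\lambda+1}\cdot2^{-r/24}+15\cdot2^{-r/24}\le2^{-r/24+21\lambda}.
\end{equation}

By Proposition~\ref{prop:gap} again, the event $A(S)\ne R^*$ is $\mathcal E\cup\mathcal S_1\cup\dots\cup\mathcal S_m$. Inclusion--exclusion, with~\eqref{eq:pairs} and~\eqref{eq:E}, gives
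\[
m\,2^{-r/32}-15\cdot2^{-r/24}\le E(R)\le m\,2^{-r/32}+2^{-r/24+21\lambda}.
\]
Proposition~\ref{prop:m} supplies the values of $m$. Finally, $\Quat_8\times\Quat_8\times\Cy_2^k$ has derived subgroup of order $4$ and centre of index $16$, and each of its subgroups of index $2$ projects onto one of the factors $\Quat_8$. So it has no abelian subgroup of index at most $2$ and is non-exceptional.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:rate}$]
Proposition~\ref{prop:gap} gives $\mu(R)\ge r/32$, and $E(R)\ge2^{-\mu(R)}$ by definition. If $A(S)\ne R^*$, then either $S$ is not separated or $A(S)$ contains an element of $\mathcal G\setminus R^*$. By Lemma~\ref{lem:twins} and Proposition~\ref{prop:sample},
\[
E(R)\le\big(2^{3\lambda}+2^{20\lambda+1}\big)2^{-\mu(R)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:digraph}$]
Here $S$ is a uniformly random subset of $R$. An overgroup $G$ lies in $A(S)$ with probability $2^{n(G)-r}$, where $n(G)$ is the number of $G_1$-orbits.

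Suppose that $G>R$ and $n(G)>2r/3$, and let $F$ be the subgroup of fixed points of $G_1$. Since $n(G)\le(r+|F|)/2$, we have $|R:F|=2$. By Lemma~\ref{lem:fixed}(b), we get $n(G)=r/2+r/(2|G_1|)$, so $|G_1|=2$ and $G=R\langle\varphi_{F,z}\rangle$ for some $z$. Conversely, there are exactly $t(R)$ overgroups of this form, and each has $n(G)=3r/4$. Any two of them generate an overgroup with $|G_1|>2$, and hence with $n(G)\le2r/3$.

If $A(S)>R$ contains none of these $t(R)$ groups, then either $S$ is not separated, or $A(S)$ contains some $g\in\mathcal G$ with $n(\langle R,g\rangle)\le2r/3$. Therefore
\[
-t(R)^2\,2^{-r/3}\le\Pr(A(S)>R)-t(R)\,2^{-r/4}\le2^{-r/2+3\lambda}+2^{-r/3+20\lambda+1}.
\]
There are at most $r-1$ subgroups of index $2$, each containing at most $r/2-1$ involutions. So $t(R)\le(r-1)(r/2-1)$, with equality for elementary abelian $2$-groups. The theorem follows.
\end{proof}

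\begin{proof}[Proof of Corollary~$\ref{cor:unlab}$]
Two isomorphic GRRs of $R$ admit an isomorphism fixing $1$. Such a map normalizes $R$ and so belongs to $\Aut(R)$. Hence
\[
|\CG(R)|\ge|\GRR(R)|\ge(1-E(R))\,2^{\cc(R)}/|\Aut(R)|.
\]
On the other hand, $|\CG(R)|-|\GRR(R)|$ is at most the number of $\Aut(R)$-orbits on the inverse-closed sets $S$ with $A(S)>R$. This number is $\sum_S|\Aut(R)_S|/|\Aut(R)|$, the sum being over those sets. The stabilizer $\Aut(R)_S$ is contained in $A(S)_1$, so by Proposition~\ref{prop:gap} it has order at most $2$ unless $\mathcal E$ occurs. It always has order at most $|\Aut(R)|\le2^{\log^2r}$, since $R$ is generated by at most $\log r$ elements. By~\eqref{eq:E} and Theorem~\ref{thm:main},
\[
1-\frac{|\GRR(R)|}{|\CG(R)|}\le\frac{2E(R)+2^{\log^2r}\Pr(\mathcal E)}{1-E(R)}\le(12+o(1))\,2^{-r/32}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~$\ref{cor:normal}$]
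If $A(S)=R^*$, then $\Cay(R,S)$ is normal by Lemma~\ref{lem:star}. So the required proportion is at most $E(R)=O(2^{-r/32})$. If $R\ncong(\Cy_4\rtimes\Quat_8)\times\Cy_2^k$, then Proposition~\ref{prop:gap} shows further that $|A(S):R|\le2$ unless $\mathcal E$ occurs, and~\eqref{eq:E} gives the stated bound.

Now let $R=(\langle a\rangle\rtimes\langle c,x\rangle)\times\Cy_2^k$, where $a$ and $c$ commute and have order $4$, and $x$ inverts both and has square $z=c^2$. Let $\Omega=\langle a^2,z\rangle\times\Cy_2^k$ and $F=\Omega\langle a\rangle$. All elements outside $F$ have square $z$, except for the $r/8$ elements of $\Omega ac$, which have square $a^2z$. Hence $S\setminus F$ is invariant under multiplication by $z$ with probability $2^{-r/32}$.

Suppose that this happens. Let $g$ multiply the elements of $Fc$ by $z$ and fix all other elements. Then $g$ preserves $vu^{-1}$ when $vu^{-1}\in F$, and otherwise changes it at most by the factor $z$. So $g\in A(S)_1$. As $g$ fixes exactly $3r/4$ elements, it is not an automorphism of the group $R$, and therefore it does not normalize $R$. Thus $\Cay(R,S)$ is non-normal with probability at least $2^{-r/32}$.
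\end{proof}

\end{document}
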